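\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\ov}{\overline}
\newcommand{\br}{\operatorname{br}}
\newcommand{\LL}{\mathcal{L}}

\title{Lines in bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distinct vertices $x$ and $y$ of a connected graph generate a \emph{line}, formed by the vertices that lie on a common shortest path with $x$ and $y$.

Motivated by a conjecture of Chen and Chv\'atal, Matamala and Zamora showed that in a connected bipartite graph on $n\geq 3$ vertices, other than $C_4$ and $K_{2,3}$, the bridges and the lines generated by vertices at distance two together number at least $n$.

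We give a short, self-contained proof of their theorem. It rests on a reduction: if two pairs at distance two generate the same line in a 2-connected bipartite graph other than $C_4$, then some vertices can be deleted so that at least as many lines disappear.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with distance function $d$, and write $|G|=|V|$. Two distinct vertices $x$ and $y$ generate the \emph{line}
$$\ov{xy}^G=\{z\in V:\ d(x,z)+d(z,y)=d(x,y)\ \text{ or }\ |d(x,z)-d(z,y)|=d(x,y)\},$$
which is called \emph{universal} when it equals $V$. The same definitions apply to any metric space. Looking for a metric analogue of the fact that $n$ non-collinear points of the plane span at least $n$ lines, Chen and Chv\'atal raised the question now known as their conjecture (see \cite{survey} for a survey).

\begin{conjecture}[\cite{CC}]\label{c:cc}
A metric space on $n\geq 2$ points without a universal line has at least $n$ lines.
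\end{conjecture}

Every edge of a connected bipartite graph generates a universal line, so for these graphs the interest lies in stronger statements. Write $\ell(G)$ for the number of lines of $G$ and $\br(G)$ for its number of bridges. Aboulker, Matamala, Rochet and Zamora \cite{AMRZ} conjectured that $\ell(G)+\br(G)\geq |G|$ for all but finitely many connected graphs without pendant edges.

The main result of Matamala and Zamora in \cite{MZ} settles the bipartite case in a stronger form. (Their paper also contains an independent theorem on spaces with distances in $\{0,1,2\}$, which we do not consider.) Call a set of two vertices at distance two a \emph{2-pair}, and let $\ell_2(G)$ be the number of distinct lines generated by 2-pairs.

\begin{theorem}[\cite{MZ}]\label{t:main}
Apart from $C_4$ and $K_{2,3}$, every connected bipartite graph $G$ with $|G|\geq 3$ satisfies
$$\ell_2(G)+\br(G)\geq |G|.$$
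\end{theorem}

In this work we give a simpler proof of Theorem~\ref{t:main}. The only earlier proof we know is the original one. Its hardest part concerns 2-connected graphs with no \emph{twins}, that is, with no two vertices having the same neighborhood. There an injection from vertices to lines is built in five stages, after a study of induced cycles of length at least six. Twins, pendant edges, other bridges and cut vertices then require four more reductions.

We construct no injection. If the 2-pairs of a 2-connected graph generate distinct lines, it suffices to count the 2-pairs, which is easy. If a single line is repeated, that repetition tells us which vertices to delete in order to apply induction (Proposition~\ref{p:reduce}). This is the new step. One further count covers all graphs with a cut vertex.

Several ideas come from earlier work, although everything we use is proved below. The restriction to 2-pairs and the use of the difference $d(\cdot,x)-d(\cdot,y)$, on which Lemma~\ref{l:line} is based, are from \cite{MZ}. For graphs without twins, the conclusion of Proposition~\ref{p:repeat} is also obtained in \cite{MZ}, by a longer argument; pairs generating the same line in a general metric space were classified in \cite{ACHKS}. Our reduction extends the deletion of a twin used in \cite{AMRZ,MZ}, and our count at a cut vertex adapts the one in those two papers.

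\section{Metric spaces defined by bipartite graphs}

From now on $G=(V,E)$ is connected and bipartite, and we write $\ov{xy}$ for $\ov{xy}^G$. The sets of vertices at distance one and two from $y$ are $N(y)$ and $N^2(y)$. A subgraph $H$ is \emph{isometric} if it is connected and its distances agree with those of $G$. In that case $\ov{xy}^H=\ov{xy}\cap V(H)$ for distinct $x,y\in V(H)$, and so
\begin{equation}\label{e:iso}
\text{the 2-pairs of $H$ generate at least $\ell_2(H)$ distinct lines of $G$.}
\end{equation}

\subsection{Lines generated by vertices at distance two}

Let $\{x,y\}$ be a 2-pair. Its line is the disjoint union of
$$A=\{w: d(w,y)=d(w,x)+2\},\qquad B=\{w: d(w,x)=d(w,y)+2\}$$
and $C=N(x)\cap N(y)$. We have $x\in A$ and $y\in B$. By parity, every vertex outside $A\cup B$ is equidistant from $x$ and $y$.

\begin{lemma}\label{l:line}
With this notation, the following hold.
\begin{enumerate}[(i)]
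\item $N(x)\cup N(y)\subseteq \ov{xy}$, and $N(c)\cap\ov{xy}=\{x,y\}$ for each $c\in C$.
\item Let $w\in B$ have a neighbor $z\notin B$. Then $d(z,x)=d(w,x)-1$ and $d(z,y)=d(w,y)+1$. If moreover $z\in\ov{xy}$, then $z\in C$ and $w=y$. The symmetric statement holds for $A$.
\item Every shortest path from a vertex of $\ov{xy}$ to the set $\{x,y\}$ is contained in $\ov{xy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A neighbor of one of $x,y$ is at distance one or three from the other. A neighbor of $c$ other than $x$ and $y$ is at distance two from both.

(ii) We have
$$d(z,y)\leq d(w,y)+1=d(w,x)-1\leq d(z,x),$$
and $z\notin B$ forces equality throughout. So $z\notin A\cup B$. If $z\in \ov{xy}$, then $z\in C$, and hence $d(w,y)=0$.

(iii) A path of this kind starting in $B$ approaches $y$ at every step, so by (ii) it stays in $B$. Likewise, one starting in $A$ stays in $A$. One starting in $C$ is a single edge.
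\end{proof}

We next describe what a repeated line forces in a 2-connected graph.

\begin{proposition}\label{p:repeat}
Let $G\neq C_4$ be 2-connected, and suppose that the line of a 2-pair $\{x,y\}$ is also generated by another 2-pair. Then, after possibly exchanging $x$ and $y$, we have $N(y)\subseteq N(x)$, and there is a vertex $t$ with $d(y,t)\geq 4$ such that every vertex of $N^2(y)$ lies on a shortest path from $y$ to $t$.
\end{proposition}

\begin{proof}
Let $\{s,t\}$ be the other 2-pair and put $L=\ov{xy}=\ov{st}$. The sets $A,B,C$ are those of $\{x,y\}$, and (i)--(iii) refer to Lemma~\ref{l:line}.

We first show that $s,t\notin C$. Suppose that $s\in C$. Applying (i) to both pairs gives $N(s)=N(s)\cap L=\{x,y\}$. So one of $x,y$, say $x$, is a common neighbor of $s$ and $t$, and in the same way $N(x)=\{s,t\}$. A vertex $w\notin\{s,x\}$ is strictly closer to one end of the edge $sx$ than to the other. If it is closer to $s$, a shortest path from $w$ to $s$ passes through $y$, and so $d(w,x)=d(w,y)+2$. Symmetrically, if it is closer to $x$, then $d(w,s)=d(w,t)+2$. Hence $L=V$. As neither $x$ nor $y$ is a cut vertex, (ii) now gives $A=\{x\}$ and $B=\{y\}$. Since $C\subseteq N(x)=\{s,t\}$, we get $|G|\leq 4$ and thus $G=C_4$, a contradiction.

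If $s\in A$ and $t\in B$, then (ii), applied to the edges joining them to a common neighbor, gives $s=x$ and $t=y$, which is excluded. By symmetry we may therefore assume that $s,t\in A$.

Let $w\in B$ have a neighbor $z\notin B$. A shortest path from $w$ to the set $\{s,t\}$ lies in $L$ by (iii), so by (ii) it enters $A$ at $x$. Also by (ii), some shortest path from $w$ to $x$ contains $z$. Hence some shortest path from $w$ to $\{s,t\}$ contains $z$. Then $z\in L$ by (iii), and $w=y$ by (ii). Since $y$ is not a cut vertex, it follows that $B=\{y\}$. By (i) and (ii), $N(y)=C\subseteq N(x)$.

Finally, $d(y,s)$ and $d(y,t)$ are at least two, as $s,t\in A$, and they differ by two, as $y\in\ov{st}$. Say $d(y,t)=d(y,s)+2\geq 4$. The vertex $x$ is on a shortest path from $y$ to $t$ because $t\in A$. Any other $z\in N^2(y)$ has a neighbor in $C$, so $d(z,x)=2$ and, by (i), $z\notin L$. Therefore
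$$d(z,t)=d(z,s)\leq 2+d(x,s)=d(y,s)=d(y,t)-2,$$
and $z$ is on such a path too.
\end{proof}

Call a 2-pair \emph{unique} if no other 2-pair generates its line. In the language of \cite{MZ}, this line has width one.

\begin{corollary}\label{c:unique}
Let $G\neq C_4$ be 2-connected. A 2-pair $\{x,y\}$ is unique whenever $N(x)$ and $N(y)$ are equal or incomparable under inclusion.
\end{corollary}

\begin{proof}
The inclusion in Proposition~\ref{p:repeat} is strict, since there $x$ has a neighbor at distance three from $y$.
\end{proof}

\subsection{Proof of the main result}

We begin with the reduction for 2-connected graphs having a repeated line.

\begin{proposition}\label{p:reduce}
Let $G\neq C_4$ be 2-connected, and suppose that some 2-pair is not unique. Then there is a nonempty set $S\subseteq V$ such that at least $|S|$ unique 2-pairs meet $S$, and $G-S$ is isometric, bridgeless and of diameter at least three.
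\end{proposition}

\begin{proof}
Take $x,y,t$ as in Proposition~\ref{p:repeat}. Every vertex of $N^2(y)$ has a neighbor at distance three from $y$, and there is a path $xx'x''$ with $d(y,x')=3$ and $d(y,x'')=4$. Each $c\in N(y)$ shares the neighbor $x$ with $x'$, while $y\in N(c)\setminus N(x')$ and $x''\in N(x')\setminus N(c)$. By Corollary~\ref{c:unique},
\begin{equation}\label{e:unique}
\text{$\{c,x'\}$ is a unique 2-pair for each $c\in N(y)$.}
\end{equation}

We shall choose distinct vertices $v$ and $u$ with $N(v)\subseteq N(u)$, and let $S$ consist of $v$ and its neighbors of degree two.

\begin{itemize}
\item Suppose that some $z\in N^2(y)$ is not adjacent to all of $N(y)$; in particular $z\neq x$. Choose $v=y$ and $u=x$. The sets $N(y)$ and $N(z)$ are incomparable, so $\{y,z\}$ is unique. Together with the pairs $\{c,x'\}$ for $c\in S\setminus\{y\}$, it gives $|S|$ unique 2-pairs meeting $S$. A common neighbor of $y$ and $z$ is also adjacent to $x$, so it is not in $S$.

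\item Otherwise, every vertex of $N(y)$ has neighborhood $\{y\}\cup N^2(y)$. Choose distinct $v,u\in N(y)$. The vertices of $N^2(y)$ have degree at least three, so $S\subseteq\{v,y\}$. The 2-pairs $\{v,u\}$ and $\{v,x'\}$ meet $S$, and they are unique by Corollary~\ref{c:unique} and \eqref{e:unique}.
\end{itemize}

In both cases $G-S$ contains $t$ and a neighbor of $y$, which are at distance at least three.

Since $N(v)\subseteq N(u)$, any path through $v$ can be rerouted through $u$. Hence $G-v$ is isometric and, $G$ being 2-connected, has no cut vertex other than possibly $u$. Every bridge of $G-v$ therefore has an end of degree one in $G-v$. The vertices of degree one in $G-v$ are exactly those of $S\setminus\{v\}$, and they lie on no cycle and in the interior of no path of $G-v$. So deleting them leaves an isometric bridgeless subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
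Call $C_4$ and $K_{2,3}$ \emph{exceptional}. We use induction on $n=|G|$. The path on three vertices has one line and two bridges, so let $G$ be non-exceptional with $n\geq 4$.

\medskip
\noindent\emph{Case 1: $G$ is 2-connected and every 2-pair is unique.}
Here $\ell_2(G)$ is the number of 2-pairs, namely $\frac12\sum_{y\in V}|N^2(y)|$. No set $N^2(y)$ is empty, so we are done unless $N^2(y)=\{x\}$ for some $x$ and $y$. In that case $V=\{x,y\}\cup N(y)$, because $x$ is not a cut vertex, and so $G=K_{2,n-2}$. Then $n\geq 6$, and there are $1+\binom{n-2}{2}\geq n$ 2-pairs.

\medskip
\noindent\emph{Case 2: $G$ is 2-connected and some 2-pair is not unique.}
Take $S$ from Proposition~\ref{p:reduce}. The graph $G-S$ is bridgeless, and the induction hypothesis applies to it because its diameter is at least three. By \eqref{e:iso}, its 2-pairs generate at least $n-|S|$ lines of $G$. The unique 2-pairs meeting $S$ generate at least $|S|$ further lines.

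\medskip
\noindent\emph{Case 3: $G$ has a cut vertex $v$.}
Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, share only the vertex $v$, and satisfy $|G_1|\geq 3$ and $|G_2|\geq 2$. Both are isometric, $|G_1|+|G_2|=n+1$ and $\br(G)=\br(G_1)+\br(G_2)$. Let $N_i=N(v)\cap V(G_i)$, let $\LL_i$ be the set of lines of $G$ generated by the 2-pairs of $G_i$, and let $j\in\{0,1,2\}$ be the number of indices $i$ for which $G_i$ is exceptional.

All paths between $G_1$ and $G_2$ pass through $v$. So for a 2-pair $\{x,y\}$ of $G_{3-i}$, the difference $d(\cdot,x)-d(\cdot,y)$ is constant on $G_i$, and no vertex of $G_i-v$ is adjacent to both $x$ and $y$. Hence
\begin{equation}\label{e:cut}
\text{a line of $\LL_{3-i}$ either contains $V(G_i)$ or is disjoint from $V(G_i)\setminus\{v\}$.}
\end{equation}
In particular $\LL_1\cap\LL_2\subseteq\{V\}$.

If $G_i$ is neither exceptional nor $K_2$, then $|\LL_i|+\br(G_i)\geq |G_i|$, by induction and \eqref{e:iso}. If $G_i$ is exceptional, then $|\LL_i|\geq |G_i|-2$ by Lemma~\ref{l:line}(i). Indeed, for $K_{2,3}$, the three 2-pairs in the larger side generate distinct lines. For $C_4$, the line of the 2-pair containing $v$ includes $N(v)$, whereas the line of the other 2-pair does not. Adding these bounds we obtain
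\begin{equation}\label{e:sum}
|\LL_1\cup\LL_2|+\br(G)\geq |G_1|+|G_2|-2j-1=n-2j.
\end{equation}
Here the term $-1$ accounts for the possible common line when $G_2\neq K_2$. When $G_2=K_2$, the set $\LL_2$ is empty, and the term accounts instead for $\br(G_2)=|G_2|-1$.

If $j=0$ we are done, so suppose that $G_i$ is exceptional. For $a\in N_1$ and $b\in N_2$, the line $\ov{ab}$ contains $v$ and, by Lemma~\ref{l:line}(i), meets $N(v)$ exactly in $\{a,b\}$. Exceptional graphs have minimum degree two, so this gives $|N_1||N_2|\geq 2j$ distinct lines, each containing $v$ and exactly one vertex of $N_i$. None of them is in $\LL_{3-i}$, by \eqref{e:cut} and $|N_i|\geq 2$. None is in $\LL_i$ either: a line of $\LL_i$ induces $C_4$ or $K_{2,3}$ in $G_i$, so if it contains $v$, it contains at least two vertices of $N_i$. Adding these lines to \eqref{e:sum} yields $\ell_2(G)+\br(G)\geq n$.
\end{proof}

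\end{document}
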